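# Collapsible Pushdown Graphs of Level 2 with Two-Way Fixed Points are Tree-Automatic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kartzow proved that $\varepsilon$-contractions of level 2 collapsible pushdown graphs are tree-automatic, together with their regular reachability predicates. We extend this to all relations definable in first-order logic with $\mu$-calculus fixed points that follow edges in both directions and depend on first-order parameters. The result fails at level 3 already for two-way reachability. It fails at level 2 if a fixed point may use the intersection of two paths. Our method also shows that nested pushdown trees of every level have decidable first-order theories, which was known for levels 1 and 2.

## 1. Introduction

Collapsible pushdown systems were introduced by Hague et al. [10] as a machine model for higher-order recursion schemes. They add links to the nested stacks of higher-order pushdown systems. Without links one obtains the graphs of the Caucal hierarchy, which have decidable monadic second-order (MSO) theories [6]. With links, MSO is undecidable from level 2 on, while the modal $\mu$-calculus is decidable on all levels [10].

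Kartzow [11] encoded level 2 stacks in finite trees. He showed that the $\varepsilon$-contractions of level 2 graphs are tree-automatic, even with regular reachability predicates, so that their first-order (FO) theories are decidable. The journal version notes that unary predicates of the ordinary $\mu$-calculus can be added, by a theorem of Broadbent et al. [5]. The level cannot be raised: Broadbent [3] proved that FO is undecidable at level 3. Only restricted classes and fragments remain decidable there [3, 4, 14].

In this paper we enlarge the class of relations. We allow $\mu$-calculus formulas with backward modalities whose atoms are first-order formulas with parameters, and we let the two logics be nested. This logic defines undirected connectivity, two-way regular reachability, dominators, and the winning regions of parity games whose targets are given by parameters. We prove that Kartzow's encoding makes all these relations automatic (Theorem 5.6). The atoms may even be arbitrary automatic relations. To our knowledge, neither backward modalities nor fixed points with parameters, beyond forward reachability, have been treated on these graphs before.

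The proof works relative to an arbitrary labelling of the infinite binary tree. This has a consequence on all levels. Kartzow [12] generalised the nested pushdown trees of Alur et al. [1] to a hierarchy and proved FO decidable on its first two levels. We obtain decidability on every level, for our whole logic (Theorem 5.8).

Several ingredients come from earlier work. The encoding is Kartzow's, and the view of level 2 stacks as nested words [2] is due to Broadbent [4]. The two-way $\mu$-calculus goes back to Vardi [19]. Presenting a structure by finite subsets of a labelled tree is the method of Colcombet and Löding [7], which Penelle [15] applied to higher-order stacks. Our main tool is the transfer theorem of Salvati and Walukiewicz [17]. The new step is an infinite recursion scheme of order 2 that generates all two-way walks from a given stack.

Section 2 collects the tools, and Section 3 defines the graphs and the logic. In Section 4 we turn stack operations into walks on a graph of words. Section 5 proves the positive results and Section 6 the negative ones. We close with a question that we could not settle.

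## 2. Preliminaries

Let $\mathfrak T$ be the infinite binary tree $\{0,1\}^*$ with its two successor relations. We regard a finite labelled binary tree as a tuple of subsets of $\mathfrak T$. A relation on such trees is *automatic* if a finite tree automaton recognises the convolutions of its tuples. This is effectively equivalent to MSO definability in $\mathfrak T$ [16, 18]. A structure is *tree-automatic* if some injective encoding makes its domain and its relations automatic.

An operation $f$ on structures is *MSO-compatible* if from each MSO sentence $\psi$ one can compute an MSO sentence $\psi'$ such that $f(\mathfrak A)\models\psi$ iff $\mathfrak A\models\psi'$, for all inputs $\mathfrak A$.

**Theorem 2.1.** *The following operations are MSO-compatible.*

1. *Every MSO transduction, that is, every MSO interpretation in a fixed finite number of copies of the input* [8].
2. *The unfolding of a labelled graph from a distinguished vertex* [9].
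3. *Evaluation* [17]. *Fix finitely many constants with types of the form $o\to\dots\to o$, finitely many typed variables, and a finite set of simple types. The input is the syntax tree of a closed, possibly infinite $\lambda$-term of type $o$ over these constants and variables, all of whose subterms have types in the given set. The output is its Böhm tree.*

## 3. Definition of the Graphs and the Logic

### 3.1. Collapsible Pushdown Graphs

Let $\Sigma$ be a finite alphabet containing $\bot$. A *letter* has the form $(\sigma,1)$ or $(\sigma,2,k)$. We call $\sigma\in\Sigma$ its symbol, the second entry its level, and $k\in\mathbb N$ its link. The following operations act on a list $s=w_1:\dots:w_n$ of nonempty words of letters.

- $\mathrm{push}_{\sigma,1}$ and $\mathrm{push}_{\sigma,2}$, for $\sigma\ne\bot$, append $(\sigma,1)$ and $(\sigma,2,n-1)$, respectively, to $w_n$.
- $\mathrm{clone}_2$ appends a copy of $w_n$ to the list.
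- $\mathrm{pop}_1$ removes the last letter of $w_n$, and $\mathrm{pop}_2$ removes $w_n$.
- $\mathrm{collapse}$ yields $w_1:\dots:w_k$ if the last letter of $w_n$ is $(\sigma,2,k)$. Otherwise it acts as $\mathrm{pop}_1$.

An operation is undefined if it would produce an empty word or list. A *stack* is a list generated by these operations from the one-letter list $(\bot,1)$.

A *collapsible pushdown system* of level 2 has a finite set $Q$ of states, an initial state, and finitely many transitions. A transition tests the state and the topmost symbol, applies an operation, and sets a new state. It carries a label, which may be $\varepsilon$. The *graph* of the system consists of the configurations $(q,s)$ reachable from the initial one, with the labelled transitions as edges.

The *$\varepsilon$-contraction* has an $a$-edge, for $a\neq\varepsilon$, wherever the graph has a path labelled by a word in $\varepsilon^*a$. Its vertices are the configurations reachable from the initial one along such edges. If no transition is labelled $\varepsilon$, it is the graph itself.

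### 3.2. Two-Way Fixed Points

Consider a structure with binary *edge relations* $E_a$ and further relations $R_i$ of any arity. We write $a^-$ for the converse of the label $a$.

**Definition 3.1.** The formulas $\varphi$ and the modal terms $\alpha$ of $\mathrm{FO}[2L_\mu]$ are given by

$$
\begin{aligned}
\varphi&::= x=y\mid E_a(x,y)\mid R_i(\bar x)\mid\neg\varphi\mid\varphi\wedge\varphi\mid\exists x\,\varphi\mid x\in\alpha,\\
\alpha&::=\{z\mid\varphi\}\mid X\mid\alpha\wedge\alpha\mid\alpha\vee\alpha\mid\langle b\rangle\alpha\mid[b]\alpha\mid\mu X.\alpha\mid\nu X.\alpha .
\end{aligned}
$$

Here $b$ is a label or a converse label. In $x\in\alpha$ the term $\alpha$ has no free set variables. Terms denote sets of vertices as in the $\mu$-calculus. The free variables of $\varphi$ other than $z$ are *parameters* of $\{z\mid\varphi\}$.

**Example 3.2.** For a graph with one label $a$, the formula

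$$x\in\mu X.\big(\{z\mid z=y\}\vee\langle a\rangle X\vee\langle a^-\rangle X\big)$$

says that $x$ and $y$ are connected when directions are ignored. In the same way one defines reachability under any regular constraint over labels and converse labels. The negation of

$$x\in\mu X.\big(\{z\mid z\neq y'\}\wedge(\{z\mid z=y\}\vee\langle a\rangle X)\big)$$

says that every path from $x$ to $y$ meets $y'$.

**Remark 3.3.** The logic is strictly stronger than FO with forward regular reachability and forward $\mu$-calculus predicates. Take two disjoint infinite paths of $a$-edges with alternating directions, and a root with a $b$-edge to every other vertex. This is an $\varepsilon$-contracted pushdown graph. Its directed paths have length at most 2, so all those predicates are FO definable. By locality, undirected connectivity along $a$-edges is not.

## 4. Encoding of Stacks in Words

We list the nodes of Kartzow's trees in preorder. A stack operation then changes only a suffix of the list, and it can be carried out by two simple moves and their converses.

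### 4.1. Addresses, Moves and Programs

Fix a finite alphabet $\Gamma$ and a letter $\#\notin\Gamma$. Letters $\gamma\in\Gamma$ will label binary nodes, and $\#$ will label leaves. The *address* of a word is the node at which its next letter is placed:

$$\mathrm{ad}(\varepsilon)=\varepsilon,\qquad \mathrm{ad}(w\gamma)=\mathrm{ad}(w)0,\qquad \mathrm{ad}(w\#)=e1\ \text{ if }\mathrm{ad}(w)=e01^k .$$

If $\mathrm{ad}(w)\in1^*$, then $w\#$ has no address. Let $W$ be the set of words that have an address. For $w\in W$, the tree $T(w)$ carries the letter $x$ at $\mathrm{ad}(v)$ whenever $vx$ is a prefix of $w$.

The addresses of the prefixes of $w$ increase lexicographically, and they include all ancestors of $\mathrm{ad}(w)$. We can therefore define three partial functions on $W$.

- $\mathrm{back}(w)$ is $w$ without its last letter.
- $\mathrm{up}(w)$ is the prefix whose address is the parent of $\mathrm{ad}(w)$.
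- $\mathrm{call}(w)$ is the prefix with address $e$, if $\mathrm{ad}(w)=e01^k$.

Note that $\mathrm{call}(w)$ is defined iff $w\#\in W$. The definitions give

$$\mathrm{up}(w\gamma)=\mathrm{call}(w\gamma)=w,\qquad \mathrm{up}(w\#)=\mathrm{call}(w),\qquad \mathrm{call}(w\#)=\mathrm{call}(\mathrm{call}(w)), \tag{1}$$

where the two sides of the last equation may both be undefined. The four *moves* are $\mathrm{back}$, $\mathrm{up}$ and their converses $\mathrm{back}^-$, $\mathrm{up}^-$. A word has infinitely many $\mathrm{up}^-$-successors.

An *advice* is a tuple $\bar P$ of arbitrary subsets of $\{0,1\}^*$. A relation between words $w_1,\dots,w_k\in W$ and an advice is *regular* if one MSO formula defines it in $\mathfrak T$ from $T(w_1),\dots,T(w_k)$ and $\bar P$. The set of all trees $T(w)$ is MSO definable, so regular relations are closed under first-order operations. A word $y$ can be made part of the advice by adding $T(y)$ to $\bar P$.

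**Definition 4.1.** A *program* is a regular expression over the four moves and tests $\theta?$, where $\theta$ is a regular predicate of one word and the advice.

Given the advice, a program denotes a binary relation on $W$. The converse relation is denoted by the reversed expression with all moves inverted. Appending a letter $x$ is a program: move $\mathrm{back}^-$ and test that the last letter is $x$.

### 4.2. Stack Operations as Programs

Let $s=w_1:\dots:w_n$ be a stack and put $u_1=w_1$. For $i\ge2$, obtain $w_i$ from $w_{i-1}$ by deleting the last $k_i$ letters and appending a word $u_i$, with $k_i$ minimal. Induction on the stack operations shows that the level 2 letters of $w_i$ have links at most $i-1$, with equality exactly for those in $u_i$. So no information is lost if we erase the links. Write $\bar u_i$ for $u_i$ without links, put $\Gamma=(\Sigma\times\{1,2\})\cup\{\circ\}\cup Q$, and define

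$$\mathrm{code}(s)=\bar u_1\ \#^{k_2+1}\circ\bar u_2\ \cdots\ \#^{k_n+1}\circ\bar u_n,\qquad \mathrm{code}(q,s)=\mathrm{code}(s)\,q .$$

By induction on $n$, the word $\mathrm{code}(s)$ lies in $W$ and its address contains $|w_n|$ zeros. Moreover, the labels other than $\circ$ on the path to the lexicographically last node of $T(\mathrm{code}(s))$ spell $w_n$ without links.

Deleting the $\#$-leaves from $T(\mathrm{code}(s))$ gives exactly the tree $\mathrm{Enc}(s)$ of [11], where $\circ$ is written $\varepsilon$. Conversely, one recovers these leaves by filling in all missing children that precede the last node. The tree $\mathrm{Enc}(q,s)$ has root $q$ and left subtree $\mathrm{Enc}(s)$. Hence a relation on configurations is regular without advice iff it is automatic under $\mathrm{Enc}$. In particular, the set of all codes is regular, since the image of $\mathrm{Enc}$ is [11].

**Lemma 4.2.** *For each transition one can construct a program that relates the code of a configuration to the code of its successor under this transition, and to nothing else. The program has exactly one successful execution for each such pair.*

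*Proof.* Delete the trailing 1s from the last node of $T(\mathrm{code}(s))$. The resulting node $e$ carries the symbol and level of the topmost letter, so these can be tested. The program tests the state and the topmost symbol, deletes the state, performs the operation, and appends the new state. The operations are performed as follows.

- *$\mathrm{clone}_2$.* Append $\#\circ$.
- *$\mathrm{push}_{\sigma,l}$.* Append $(\sigma,l)$, with one exception: $l=1$, $u_n$ is empty, and $w_n(\sigma,1)$ is a prefix of $w_{n-1}$. This happens iff $l=1$ and the last node is some $d1$ such that $d0$ is labelled $(\sigma,1)$, which can be tested. In that case replace the suffix $\#\circ$ by $\circ$.
- *$\mathrm{pop}_1$.* Test that the topmost symbol is not $\bot$. If the last letter is $\circ$, replace it by $\#\circ$. Otherwise delete it.
- *$\mathrm{pop}_2$.* Move back until one $\circ$ has been deleted. Then move back while the last letter is $\#$.
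- *$\mathrm{collapse}$.* For a level 1 letter, proceed as for $\mathrm{pop}_1$. A level 2 letter at node $e$ belongs to some $\bar u_i$ and has link $i-1$. Move back once, and then move up while the address ends in 1. This reaches the prefix with address $e$. From there, the program for $\mathrm{pop}_2$ reaches $\mathrm{code}(w_1:\dots:w_{i-1})$, and it fails if $i=1$.

All case distinctions and loops are controlled by mutually exclusive tests. ∎

## 5. Recognising Fixed Points

Fix regular predicates $\theta_1,\dots,\theta_r$ of one word and the advice. Let $U(w)$ be the tree of all finite walks from $w$ along the four moves. Each edge is labelled by its move, and each walk by the $\theta_i$ that hold at its end. We show that MSO properties of $U(w)$ are regular properties of $w$ and the advice. First we replace the predicates by finitely many colours. Then we generate $U(w)$ by a recursion scheme.

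### 5.1. Colours

**Lemma 5.1.** *One can compute finite sets $L$ and $C$, functions $\iota,\delta_0,\delta_1$, and MSO formulas that define from each advice a labelling $\ell:\{0,1\}^*\to L$, with the following property. The colouring $\kappa:W\to C$ given by*

$$
\begin{aligned}
\kappa(\varepsilon)&=\iota(\ell(\varepsilon)),\\
\kappa(w\gamma)&=\delta_0\big(\kappa(w),\gamma,\ell(\mathrm{ad}(w\gamma))\big),\\
\kappa(w\#)&=\delta_1\big(\kappa(w),\kappa(\mathrm{call}(w)),\ell(\mathrm{ad}(w\#))\big)
\end{aligned}
$$

*determines the truth values of $\theta_1,\dots,\theta_r$ at $w$, in a computable way that does not depend on the advice.*

*Proof.* Let $m$ bound the quantifier ranks of the $\theta_i$. Let $\tau_w(d)$ be the MSO theory up to rank $m$ of the subtree at $d$ of $(\mathfrak T,\bar P,T(w))$. By the composition method,

$$\tau_w(d)=F_{x,d}\big(\tau_w(d0),\tau_w(d1)\big),$$

where $x$ is the label of $d$ in $T(w)$, if any. The computable function $F_{x,d}$ depends only on $x$ and on the set of those $i$ with $d\in P_i$. Let $\ell(d)$ consist of this set and of $\tau_\varepsilon(d)$, $\tau_\varepsilon(d0)$ and $\tau_\varepsilon(d1)$. As $T(\varepsilon)$ is empty, $\ell$ is MSO definable from $\bar P$.

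Let $d=\mathrm{ad}(w)$. For a prefix $e$ of $d$, let $h_w^e$ be the map that computes a theory at $e$ from a theory at $d$. It iterates $F$ along the path from $d$ to $e$, using the labels and sibling theories of $T(w)$. Let $e_w$ be $d$ without its trailing 1s. Let $\gamma_w$ be the letter following $\mathrm{call}(w)$ in $w$, or a dummy if there is none. Put

$$\kappa(w)=\big(\ell(d),\,h_w^\varepsilon,\,h_w^{e_w},\,\gamma_w\big).$$

No node of $T(w)$ lies in the subtree at $d$. Hence $\tau_w(\varepsilon)=h_w^\varepsilon(\tau_\varepsilon(d))$, and this theory decides the $\theta_i$.

It remains to check the recursion. The first component of each colour is given, and for the empty word both maps are the identity. For $w\gamma$, the last three components are $h_w^\varepsilon\circ F_{\gamma,d}(\cdot,\tau_\varepsilon(d1))$, the identity, and $\gamma$.

For $w\#$, let $v=\mathrm{call}(w)$ and $e=\mathrm{ad}(v)$, so that $e_w=e0$. The theory of $T(w\#)$ at $e0$ is

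$$t=h_w^{e0}\big(F_{\#,d}(\tau_\varepsilon(d0),\tau_\varepsilon(d1))\big),$$

which is determined by $\kappa(w)$. The trees $T(w\#)$ and $T(v)$ agree outside the subtree at $e$, and $e_{w\#}=e_v$. So the two maps of $\kappa(w\#)$ are those of $\kappa(v)$ composed with $F_{\gamma_w,e}(t,\cdot)$. Finally, $\gamma_{w\#}=\gamma_v$ by (1). ∎

### 5.2. A Recursion Scheme for Two-Way Walks

The term for a word $w$ receives the terms for $\mathrm{back}(w)$ and $\mathrm{up}(w)$ as arguments $x$ and $y$. It also receives a continuation $K$, which builds the term for $w\#$ from the term for $w$. The $\mathrm{up}^-$-successors are enumerated by a search that appends one letter at a time. A second continuation $E$ tells the search whether a $\#$ ends it or merely resumes it.

We use constants $\mathsf{node}_c$ of arity $3+2|\Gamma|$ for $c\in C$, a constant $\mathsf{find}$ of arity $1+|\Gamma|$, and a constant $\mathsf{nil}$ of arity 0. The variables $x,y$ have type $o$. The tuples $K=(K_c)_{c\in C}$ and $E=(E_c)_{c\in C}$ consist of variables of type $o\to o$. A tuple in argument position stands for the sequence of its entries. For all $d\in\{0,1\}^*$ and $c,c'\in C$ there are rules

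$$
\begin{aligned}
\mathrm{Pos}_{d,c}\ x\,y\,K&\to\mathsf{node}_c\ x\ y\ (K_c\,z)\ \big(\mathrm{Pos}_{d0,c_\gamma}\,z\,z\,K'\big)_{\gamma\in\Gamma}\ \big(\mathrm{Find}_{d0,c_\gamma}\,z\,z\,K'\,K'\big)_{\gamma\in\Gamma},\\
\mathrm{Ret}_{d,c,c'}\ y\,K\,x&\to\mathrm{Pos}_{d1,c''}\ x\,y\,K,\\
\mathrm{Find}_{d,c}\ x\,y\,K\,E&\to\mathsf{find}\ (E_c\,z)\ \big(\mathrm{Find}_{d0,c_\gamma}\,z\,z\,K'\,E'\big)_{\gamma\in\Gamma},\\
\mathrm{Res}_{d,c,c'}\ y\,K\,E\,x&\to\mathrm{Find}_{d1,c''}\ x\,y\,K\,E .
\end{aligned}
$$

Here $c_\gamma=\delta_0(c,\gamma,\ell(d0))$ and $c''=\delta_1(c',c,\ell(d1))$, and we abbreviate

$$z=\mathrm{Pos}_{d,c}\,x\,y\,K,\qquad K'=(\mathrm{Ret}_{d,c,c'}\,z\,K)_{c'\in C},\qquad E'=(\mathrm{Res}_{d,c,c'}\,z\,K\,E)_{c'\in C}.$$

By induction on the length of $w\in W$, define the closed terms

$$
\begin{aligned}
N(w)&=\mathrm{Pos}_{\mathrm{ad}(w),\kappa(w)}\ N(\mathrm{back}(w))\ N(\mathrm{up}(w))\ K(w),\\
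K(w)&=\big(\mathrm{Ret}_{\mathrm{ad}(t),\kappa(t),c'}\ N(t)\ K(t)\big)_{c'\in C},\qquad\text{where }t=\mathrm{call}(w).
\end{aligned}
$$

We read $N$ of an undefined word, or of a word outside $W$, as $\mathsf{nil}$. If $\mathrm{call}(w)$ is undefined, every entry of $K(w)$ is $\lambda x.\mathsf{nil}$.

To describe the search from $v\in W$, let $B(v)$ be the set of those extensions of $v$ whose address extends $\mathrm{ad}(v)0$. For $u\in B(v)$, the word $t=\mathrm{call}(u)$ is $v$ or lies in $B(v)$. Define

$$
\begin{aligned}
E_v(u)&=\begin{cases}K(u)&\text{if }t=v,\\ \big(\mathrm{Res}_{\mathrm{ad}(t),\kappa(t),c'}\ N(t)\ K(t)\ E_v(t)\big)_{c'\in C}&\text{otherwise,}\end{cases}\\
S_v(u)&=\mathrm{Find}_{\mathrm{ad}(u),\kappa(u)}\ N(\mathrm{back}(u))\ N(\mathrm{up}(u))\ K(u)\ E_v(u).
\end{aligned}
$$

Both $K(u)$ and $E_v(u)$ depend on $u$ only through $\mathrm{call}(u)$.

**Lemma 5.2.** *Let $w\in W$ and $u\in B(v)$.*

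1. *$N(w)$ reduces to $\mathsf{node}_{\kappa(w)}\ N(\mathrm{back}(w))\ N(\mathrm{up}(w))\ N(w\#)\ (N(w\gamma))_\gamma\ (S_w(w\gamma))_\gamma$.*
2. *$S_v(u)$ reduces to $\mathsf{find}\ H\ (S_v(u\gamma))_\gamma$, where $H=N(u\#)$ if $\mathrm{call}(u)=v$ and $H=S_v(u\#)$ otherwise.*

*Proof.* Apply the rule for Pos to $N(w)$. Then $z$ becomes $N(w)$ and $c_\gamma$ becomes $\kappa(w\gamma)$. Since $\mathrm{call}(w\gamma)=w$, the tuple $K'$ becomes $K(w\gamma)=E_w(w\gamma)$. Since $\mathrm{back}(w\gamma)=\mathrm{up}(w\gamma)=w$, the last two groups of arguments are as claimed.

The third argument is $K(w)_{\kappa(w)}\,N(w)$. If $t=\mathrm{call}(w)$ is undefined, it reduces to $\mathsf{nil}$. Otherwise the rule for Ret turns it into

$$\mathrm{Pos}_{\mathrm{ad}(t)1,\,\kappa(w\#)}\ N(w)\ N(t)\ K(t).$$

By (1) we have $\mathrm{up}(w\#)=t$ and $K(w\#)=K(t)$. So this term is $N(w\#)$.

Now apply the rule for Find to $S_v(u)$. Then $z$, $K'$ and $E'$ become $N(u)$, $K(u\gamma)$ and $E_v(u\gamma)$, because $\mathrm{call}(u\gamma)=u\ne v$. This gives the arguments $S_v(u\gamma)$.

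The first argument is $E_v(u)_{\kappa(u)}\,N(u)$. If $\mathrm{call}(u)=v$, then $E_v(u)=K(u)$, and the argument reduces to $N(u\#)$ as above. If $t=\mathrm{call}(u)\neq v$, the rule for Res gives

$$\mathrm{Find}_{\mathrm{ad}(t)1,\,\kappa(u\#)}\ N(u)\ N(t)\ K(t)\ E_v(t).$$

Here $u\#\in B(v)$ and $\mathrm{call}(u\#)=\mathrm{call}(t)$, so this term is $S_v(u\#)$. ∎

**Proposition 5.3.** *For every MSO sentence $\psi$, the condition $U(w)\models\psi$ is an effectively regular predicate of $w$ and the advice.*

*Proof.* We obtain $U(w)$ from $(\mathfrak T,\bar P,T(w))$ by a fixed sequence of MSO-compatible operations.

In $N(w)$, replace each nonterminal by the $\lambda$-abstraction of its right-hand side, and repeat this forever. The result is a closed infinite $\lambda$-term $M(w)$. Every inserted abstraction is closed, so the variable names $x,y,K_c,E_c$ suffice. Only finitely many types occur.

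The term $M(w)$ is the unfolding of the following graph. At each $d\in\{0,1\}^*$ it has the syntax trees of the finitely many rules with index $d$. An occurrence of a nonterminal points to the corresponding rule at $d$, $d0$ or $d1$, as determined by $\ell$. At the address of each prefix $v$ of $w$ it also has the syntax trees of the expressions defining $N(v)$ and $K(v)$. These point to rules and to the expressions for prefixes of $v$.

The functions back, up and call are MSO definable on the addresses of prefixes of $w$. So is $\kappa$, being the unique solution of the recursion in Lemma 5.1. Hence the graph is an MSO transduction of $(\mathfrak T,\bar P,T(w))$.

Next, evaluate $M(w)$. Lemma 5.2 describes the Böhm tree. Consider a $\mathsf{node}$-vertex that stands for a word $v$. Its first three groups of children, namely the first child, the second child, and the next $1+|\Gamma|$ children, stand for the successors of $v$ under $\mathrm{back}$, $\mathrm{up}$ and $\mathrm{back}^-$, with $\mathsf{nil}$ where a successor is missing.

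Below its last $|\Gamma|$ children there is one $\mathsf{find}$-vertex for each $u\in B(v)$. The first $\mathsf{node}$-vertices below these stand for the words $u\#$ with $\mathrm{call}(u)=v$, each occurring once. By (1), these words and the words $v\gamma$ are exactly the $\mathrm{up}^-$-successors of $v$.

An MSO interpretation thus connects the $\mathsf{node}$-vertices by the four moves and reads the $\theta_i$ from their colours. The unfolding of the resulting graph is $U(w)$. Now apply Theorem 2.1. ∎

**Corollary 5.4.** *Let $\alpha$ be a closed $\mu$-calculus term over $W$ whose atoms are regular predicates and whose modalities are programs. Then $w\in\alpha$ is an effectively regular predicate of $w$ and the advice. In particular, every program denotes a regular relation.*

*Proof.* Eliminate programs by the usual equivalences and their duals:

$$
\begin{aligned}
\langle\pi\pi'\rangle\beta&=\langle\pi\rangle\langle\pi'\rangle\beta, &\langle\pi\cup\pi'\rangle\beta&=\langle\pi\rangle\beta\vee\langle\pi'\rangle\beta,\\
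\langle\theta?\rangle\beta&=\theta\wedge\beta, &\langle\pi^*\rangle\beta&=\mu X.(\beta\vee\langle\pi\rangle X).
\end{aligned}
$$

What remains is an ordinary $\mu$-calculus term over four edge relations. It is invariant under unfolding and expressible in MSO, so Proposition 5.3 applies. For the last claim, take the term $\langle\pi\rangle\{y\}$ with $T(y)$ as additional advice. ∎

### 5.3. Tree-Automaticity

**Proposition 5.5.** *Let $\mathfrak A$ be a structure with domain $A\subseteq W$. Suppose that, relative to some advice, $A$ and the relations $R_i$ are regular and the edge relations are given by programs. Then every $\mathrm{FO}[2L_\mu]$ formula defines on $\mathfrak A$ a relation that is effectively regular relative to this advice.*

*Proof.* We use induction on the formula. Atomic formulas are regular by assumption and by Corollary 5.4. Boolean connectives and quantifiers preserve regularity.

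Consider $x\in\alpha$, with parameters $\bar y$. Add the trees of $\bar y$ to the advice. By induction, each atom $\{z\mid\varphi\}$ of $\alpha$ is then a regular predicate of $z$. Replace each label $a$ by the program $A?\,\pi_a\,A?$, where $\pi_a$ denotes $E_a$, and replace $a^-$ by the converse program.

These programs start and end in $A$. By induction on terms, the value of $\alpha$ in $\mathfrak A$ is therefore the intersection of $A$ with the value of the new term in $W$. Corollary 5.4 gives one MSO formula that works for every advice, and hence for all $\bar y$. ∎

**Theorem 5.6.** *Let $G$ be the $\varepsilon$-contraction of a collapsible pushdown graph of level 2, expanded by any relations $R_i$ that are automatic under $\mathrm{Enc}$. Then the domain of $G$ and every relation definable on $G$ in $\mathrm{FO}[2L_\mu]$ are automatic under $\mathrm{Enc}$. The automata can be computed from the system, automata for the $R_i$, and the formula. In particular, $\mathrm{FO}[2L_\mu]$ model checking is decidable on these graphs.*

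*Proof.* By Lemma 4.2, the transitions with label $a$ are given by a program $\rho_a$. The $a$-edges of $G$ are given by $\pi_a=\rho_\varepsilon^*\rho_a$. The domain consists of the words reachable from the initial code by $(\bigcup_a\pi_a)^*$, so it is regular by Corollary 5.4. Apply Proposition 5.5 with empty advice. ∎

### 5.4. Extension to Counting

Without $\varepsilon$-contraction we can replace the $\mu$-calculus by full MSO on the tree of two-way paths. This covers, for example, modalities that count predecessors inside fixed points.

**Theorem 5.7.** *Let $G$ be a collapsible pushdown graph of level 2, let $R_i(z,\bar y)$ be finitely many relations that are automatic under $\mathrm{Enc}$, and let $\psi$ be an MSO sentence. Unfold $G$ from $x$ along edges and converse edges, and label each node by the $R_i(\cdot,\bar y)$ that hold there. The set of tuples $(x,\bar y)$ for which this tree satisfies $\psi$ is effectively automatic.*

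*Proof.* If several transitions with the same label connect the same pair, keep only the first one. This is a regular test on the source. Add tests for the domain of $G$. By Lemma 4.2, each edge relation is then computed by a finite automaton over moves and tests with exactly one accepting run for each edge. The reversed automaton does the same for the converse relation.

Join all these automata at a new state, from which each starts and to which each returns. Take $\bar y$ as advice, and include the tests and the $R_i$ among the predicates $\theta_j$. The product of $U(\mathrm{code}(x))$ with the joint automaton is an MSO transduction of $U(\mathrm{code}(x))$. In the unfolding of this product, the nodes with the new state correspond bijectively to the two-way paths of $G$ from $x$. So the required tree is MSO interpretable in it. Apply Theorem 2.1 and Proposition 5.3. ∎

### 5.5. Extension to Nested Pushdown Trees of All Levels

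A pushdown system of level $n\ge2$ works on lists of stacks of level $n-1$, without links. The operations $\mathrm{clone}_n$ and $\mathrm{pop}_n$ duplicate and remove the last entry of the list. Operations of lower level act on that entry.

The *nested pushdown tree* of the system [12] has as vertices the runs from the initial configuration. For each transition $\delta$, a $\delta$-edge extends a run by $\delta$. A *jump edge* leads from $\rho$ to $\rho\rho'$ if $\rho'$ begins with a $\mathrm{clone}_n$ and ends with the matching $\mathrm{pop}_n$.

**Theorem 5.8.** *For every $n\geq 2$, $\mathrm{FO}[2L_\mu]$ model checking is decidable on nested pushdown trees of level $n$.*

*Proof.* We encode runs so that the address alone determines the topmost stack of level $n-1$. Let $\Delta$ be the set of transitions and put $\Gamma=\Delta\cup\{\bullet\}$. Assign distinct bit strings $\hat\delta$ of a common length $m$ to the transitions.

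The empty run is coded by the empty word. To extend the code of a run by $\delta$, first go through $\hat\delta$, appending $\bullet$ for each 0 and $\bullet\#$ for each 1. This changes the address from $d$ to $d\hat\delta$. Then append the letter $\delta$ and finish as follows.

- If $\delta$ performs $\mathrm{clone}_n$, append nothing. The new address is $d\hat\delta0$.
- If $\delta$ performs an operation of lower level, append $\#$. The new address is $d\hat\delta1$.
- If $\delta$ performs $\mathrm{pop}_n$, append $\#$ until the address is the right child of a node labelled by a $\mathrm{clone}_n$ transition.

The code is injective, as its $\Delta$-letters spell the run. By induction on the run, its address $d$ has three properties.

- It is a sequence of blocks $\hat\delta b$ with $b\in\{0,1\}$.
- The blocks with $b=0$ correspond, in order, to the unmatched $\mathrm{clone}_n$ transitions.
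- The topmost stack of level $n-1$ is $\mathrm{st}(d)$, the result of applying the lower-level operations in these blocks, in order, to the initial stack.

Only the step for $\mathrm{pop}_n$ needs comment. It cuts the address after the last block ending in 0 and changes that 0 to 1, and it fails if there is no such block. Thus $\mathrm{st}$ returns to its value before the matching $\mathrm{clone}_n$, as required.

Let $P_\delta$ be the set of block sequences $d$ such that $\mathrm{st}(d)$ is defined, has the topmost symbol required by $\delta$, and admits the operation of $\delta$ if that has level below $n$. The labelled tree $(\mathfrak T,(P_\delta)_\delta)$ is generated by a deterministic pushdown system of level $n-1$ that reads $d$ and maintains $\mathrm{st}(d)$. Hence its MSO theory is decidable, uniformly in the system [6].

Take $(P_\delta)_\delta$ as advice. The current state can be read from the last $\Delta$-letter, so each $\delta$-edge is given by a program. The converse of the jump relation is also a program: test that the last transition performs $\mathrm{pop}_n$, and move up $m+1$ times. The domain is the set of words reachable from the empty word by $\delta$-edges, which is regular by Corollary 5.4. Proposition 5.5 now translates each sentence into an MSO sentence about $(\mathfrak T,(P_\delta)_\delta)$. ∎

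## 6. Limits of the Result

We show that Theorem 5.6 can be extended neither to intersections inside fixed points nor to level 3. Both proofs use a variant $G_0$ of the half-grid of Hague et al. [10]. Its system has symbols $\bot,a$, initial state $h$, and the following transitions.

| Label | State | Topmost symbol | Operation | New state |
|---|---|---|---|---|
| $s_1$ | $h$ | any | $\mathrm{clone}_2$ | $h'$ |
| $s_2$ | $h'$ | any | $\mathrm{push}_{a,2}$ | $h$ |
| $\mathit{in}$ | $h$ | any | $\mathrm{clone}_2$ | $g$ |
| $\mathit{down}$ | $g$ | $a$ | $\mathrm{pop}_1$ | $g$ |
| $\mathit{col}$ | $g$ | $a$ | $\mathrm{pop}_2$ | $h$ |
| $\mathit{row}$ | $g$ | $a$ | $\mathrm{collapse}$ | $h$ |
| $\mathit{zero}$ | $h$ | $\bot$ | $\mathrm{clone}_2$ | $f$ |

Let $v_i=(\bot,1)(a,2,1)\cdots(a,2,i)$. *Hub* $n$ is the configuration $(h,v_0:\dots:v_n)$. For $0\le k<n$, the *cell* $[n,k]$ is $(g,v_0:\dots:v_n:v_{k+1})$. The path $s=s_1s_2$ leads from hub $n$ to hub $n+1$. The *col*- and *row*-edges lead from $[n,k]$ to hubs $n$ and $k$, respectively, and there are no other such edges. The path $\mathit{zero}\,\mathit{zero}^-$ exists only at hub 0 and returns there. From every cell one can reach hub 0, and hence all of $G_0$.

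For $p\in\{2,3\}$, let $D_p=\{[pk,k]:k\ge1\}$, and let $I_p$ be the identity relation on $D_p$. We write $s^{-j}$ for $j$ converse $s$-steps.

**Lemma 6.1.** *It is undecidable whether a given regular expression over labels, converse labels, $I_2$ and $I_3$ relates hub 0 to itself.*

*Proof.* Consider machines with one register that holds a positive integer. An instruction either multiplies it by $p\in\{2,3\}$, or divides it by $p$ if possible and branches on the outcome. Halting from the value 1 is undecidable [13, Ch. 14].

On hubs $n\geq1$, the expressions $\mathit{mul}_p=\mathit{row}^-\,I_p\,\mathit{col}$ and $\mathit{div}_p=\mathit{col}^-\,I_p\,\mathit{row}$ perform multiplication and exact division. The expression

$$\bigcup_{0<j<p}s^{-j}\,\big(\mathit{div}_p\,\mathit{mul}_p\ \cup\ \mathit{zero}\,\mathit{zero}^-\big)\,s^j$$

is the identity on the hubs not divisible by $p$. Combine these expressions according to the finite control of the machine. Begin with $s$, and follow the halting state by $(s^{-1})^*$. ∎

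**Theorem 6.2.** *The two-way $\mu$-calculus becomes undecidable on $G_0$ if modalities $\langle\pi\cap\pi'\rangle$ are allowed, where $\pi$ and $\pi'$ are words over labels and converse labels.*

*Proof.* Put $\pi_p=\mathit{col}\,s^{-p}\,\mathit{col}^-$ and $\pi'=\mathit{row}\,s^{-1}\,\mathit{row}^-$. Their intersection relates $[n,k]$ only to $[n-p,k-1]$, and does so whenever this is a cell. Hence

$$D_p=\mu X.\Big(\big(\langle\mathit{col}\,s^{-p}\,\mathit{zero}\rangle\top\wedge\langle\mathit{row}\,s^{-1}\,\mathit{zero}\rangle\top\big)\vee\langle\pi_p\cap\pi'\rangle X\Big).$$

Since $\langle I_p\rangle\beta=D_p\wedge\beta$ and hub 0 is defined by $\langle\mathit{zero}\rangle\top$, the problem of Lemma 6.1 is expressible. ∎

The term $\langle\pi\cap\pi'\rangle X$ abbreviates $\{z\mid\exists y\,(\pi(z,y)\wedge\pi'(z,y)\wedge y\in X)\}$. So the ban on free set variables inside first-order atoms in Definition 3.1 cannot be lifted, even for existential positive formulas.

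A stack of level 3 is a list of stacks of level 2. The old operations act on its last entry, and $\mathrm{clone}_3$ duplicates this entry. The converse of $\mathrm{clone}_3$ tests the last two entries for equality, and this test can replace the intersection.

**Theorem 6.3.** *There is a collapsible pushdown graph $G_1$ of level 3, without $\varepsilon$-contraction and without links of level 3, for which the following problem is undecidable. Given a regular language over labels and converse labels, is there a walk from the initial vertex to itself with a label in this language?*

*Proof.* Take two copies of the system for $G_0$, with states marked 0 and 1, and start in $h^0$. Add two $\mathrm{clone}_3$ transitions that require the topmost symbol $a$. The first is labelled $u_0$ and leads from $g^0$ to $g^1$. The second is labelled $u_1$ and leads from $g^1$ to $g^1$.

The reachable configurations marked 0 have one entry and form a copy of $G_0$. Those marked 1 consist of a nonempty list of stacks of cells, followed by an arbitrary configuration of $G_0$. Thus old labels and their converses act on the last entry exactly as in $G_0$. Both $u_0^-$ and $u_1^-$ require the last two entries to be equal. In addition, $u_0^-$ requires exactly two entries and $u_1^-$ requires more than two.

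With $\pi_p$ as above, consider

$$J_p=u_0\,(\pi_p\,u_1)^*\ \cdot\ \mathit{col}\,s^{-p}\,\mathit{zero}\,\mathit{zero}^-\,s\,\mathit{row}^-\ \cdot\ (u_1^-\,\mathit{row}\,s\,\mathit{row}^-)^*\,u_0^- .$$

Start at a cell $x_0$ in the copy of $G_0$. The first factor builds a list $x_0:\dots:x_m:x_m$ of cells in which the column decreases by $p$ from each $x_i$ to $x_{i+1}$. The second factor checks that $x_m$ is in column $p$, and replaces the last entry by any cell in row 1. The third factor removes the entries again. Its equality tests succeed iff each $x_{m-j}$ is in row $j+1$. It ends at $x_0$.

So such a walk exists iff $x_0=[p(m+1),m+1]$ for some $m\geq0$. This means that $J_p$ denotes $I_p$ on the copy of $G_0$. Substitute $J_p$ for $I_p$ in Lemma 6.1. ∎

## 7. Conclusion

Kartzow's presentation of level 2 collapsible pushdown graphs is closed under two-way modal fixed points with parameters. By Theorems 5.6 and 6.3, the two-way $\mu$-calculus is decidable on collapsible pushdown graphs exactly up to level 2, as is first-order logic. On nested pushdown trees, both logics and their combination are decidable on all levels.

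We do not know whether Theorem 5.7 holds for $\varepsilon$-contractions. A contracted edge may be realised by many walks, and our proof counts walks rather than their endpoints. Thus it remains open whether counting modalities over contracted edges can be allowed inside fixed points.

## References

1. R. Alur, S. Chaudhuri, P. Madhusudan. Languages of nested trees. *CAV* 2006.
2. R. Alur, P. Madhusudan. Adding nesting structure to words. *J. ACM* 56(3), 2009.
3. C. H. Broadbent. The limits of decidability for first order logic on CPDA graphs. *STACS* 2012, 589–600.
4. C. H. Broadbent. Prefix rewriting for nested-words and collapsible pushdown automata. *ICALP* 2012.
5. C. H. Broadbent, A. Carayol, C.-H. L. Ong, O. Serre. Recursion schemes and logical reflection. *LICS* 2010.
6. A. Carayol, S. Wöhrle. The Caucal hierarchy of infinite graphs in terms of logic and higher-order pushdown automata. *FSTTCS* 2003, 112–123.
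7. T. Colcombet, C. Löding. Transforming structures by set interpretations. *LMCS* 3(2), 2007.
8. B. Courcelle, J. Engelfriet. *Graph Structure and Monadic Second-Order Logic.* Cambridge University Press, 2012.
9. B. Courcelle, I. Walukiewicz. Monadic second-order logic, graph coverings and unfoldings of transition systems. *Ann. Pure Appl. Logic* 92, 1998.
10. M. Hague, A. S. Murawski, C.-H. L. Ong, O. Serre. Collapsible pushdown automata and recursion schemes. *LICS* 2008.
11. A. Kartzow. Collapsible pushdown graphs of level 2 are tree-automatic. *STACS* 2010, 501–512. Journal version: *LMCS* 9(1:12), 2013.
12. A. Kartzow. First-order logic on higher-order nested pushdown trees. *ACM Trans. Comput. Logic* 14(2), 2013.
13. M. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.
14. P. Parys. First-order logic on CPDA graphs. *CSR* 2014.
15. V. Penelle. Rewriting higher-order stack trees. *CSR* 2015.
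16. M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Trans. AMS* 141, 1969.
17. S. Salvati, I. Walukiewicz. Evaluation is MSOL-compatible. *FSTTCS* 2013, 103–114.
18. J. W. Thatcher, J. B. Wright. Generalized finite automata theory with an application to a decision problem of second-order logic. *Math. Systems Theory* 2, 1968.
19. M. Y. Vardi. Reasoning about the past with two-way automata. *ICALP* 1998.
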